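\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\K}{\mathbf{K}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{On the factorization problem \\ for tropical linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Two nested matroid fans are always joined by a complete flag, the generic chain.
We show that this fails for tropical linear spaces. For every $d \geq 3$ there is a tropical line in a $d$-dimensional tropical linear space with no tropical linear space strictly between them.
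This answers the factorization problem for valuated matroids in the negative.
The generic chain does survive when one of the two spaces is a fan.
\end{abstract}

\section{Introduction}

The proof of the tropical trace formula in \cite{Rau} rests on the \emph{generic chain}. It joins two nested matroid fans by a canonical complete flag of generic hyperplane sections, see also \cite{FR}. In terms of matroids, this is the factorization theorem of Higgs \cite{Hig}. The \emph{factorization problem} asks whether two nested tropical linear spaces, which need not be fans, can always be joined by a complete flag too. Our main result settles this problem for every pair of ranks.

\begin{theorem}\label{thm:main}
Let $r \geq 0$ and $s \geq r+2$.
\begin{enumerate}
\item If $r \leq 1$, any two tropical linear spaces $L \subset L'$ of ranks $r$ and $s$ are joined by a complete flag of tropical linear spaces.
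\item If $r \geq 2$, there are tropical linear spaces $L \subset L'$ of ranks $r$ and $s$ such that no tropical linear space lies strictly between $L$ and $L'$.
\end{enumerate}
For $r=2$, the pair in (b) can be chosen such that both underlying matroids are uniform. For $(r,s)=(2,4)$, there is a pair as in (b) on eight elements.
\end{theorem}

Part (a) is a special case of the following extension of the generic chain.

\begin{theorem}\label{thm:fan}
Let $L \subset L'$ be tropical linear spaces. If one of them is a translate of a matroid fan, then they are joined by a complete flag of tropical linear spaces.
\end{theorem}

Here, a tropical linear space of rank $r$ is the set $\Trop(\mu)$ attached to a valuated matroid $\mu$ of rank $r$. Its projective dimension is $r-1$, so rank $2$ means a line. A flag is \emph{complete} if consecutive ranks differ by one. In the example on eight elements, $L$ is a line with a single bounded edge. So Theorem~\ref{thm:fan} breaks down as soon as we leave the class of fans.

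Factorization is classical for flags realized over a valued field, and for trivial valuations by \cite{Hig}. For oriented matroids, the corresponding conjecture of Las Vergnas was refuted by Richter-Gebert \cite{RG}. Flags of valuated matroids were developed in \cite{Haq,BEZ}, and the factorization question for them arises in \cite{JL,BLS,Wan}. The work closest to ours is \cite{Wan}, where several other properties of linear incidence geometry are shown to fail for tropical linear spaces. To our knowledge, no valuated pair without a factorization was known in any rank.

The idea of the proof is to use the generic chain against itself. A generic hyperplane section of a matroid fan is centred at the vertex of the fan. We start from a realizable pair and single out several \emph{blocks} of the ground set, one for each of several vertices of the line $L$. On each block, we replace the larger space by its generic hyperplane section. The result is still a tropical linear space containing $L$. However, each block now imposes a tropical linear equation on any space in between. The coefficients of these equations can be chosen freely, and we choose them to have no common solution.

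\begin{remark}
If $\mu$ and $\nu$ are the contraction and the deletion of a set $G$ in a valuated matroid, then contracting the elements of $G$ one at a time produces a complete flag. Hence Theorem~\ref{thm:main} shows that a valuated quotient need not be an extension followed by a contraction. It also shows that the maps between flag Dressians which forget an intermediate space need not be surjective, and that maximal chains of tropical linear spaces in a given ambient space can have different lengths.
\end{remark}

\section{Preliminaries}

\subsection{Notational summary}

We refer to \cite{DW,Spe,BEZ} for background. In contrast to \cite{Rau}, we use the min-convention. A minimum which equals $\infty$ always counts as attained twice.

\bigskip
\begin{tabular}{lp{0.76\linewidth}}
$E$ & finite ground set; $S+e$ and $S-e$ stand for $S\cup\{e\}$ and $S \setminus\{e\}$\\
$\T$ & $\R \cup\{\infty\}$\\
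$y \perp z$ & $\min_e (y_e+z_e)$ is attained at least twice, for $y,z \in \T^E$\\
$\nu$ & function from the $s$-subsets of $E$ to $\T$\\
$y^I$ & \emph{cocircuit vector} of $\nu$ for $|I|=s-1$, with entries $\nu(I+e)$ for $e \notin I$ and $\infty$ on $I$\\
$z^K$ & \emph{circuit vector} of $\nu$ for $|K|=s+1$, with entries $\nu(K-e)$ for $e \in K$ and $\infty$ outside $K$\\
$\Trop(\nu)$ & set of all $y \in \T^E$ with $y \perp z^K$ for all $K$\\
$\mu \preceq \nu$ & $\Trop(\mu) \subset \Trop(\nu)$, that is, $\mu$ is a \emph{quotient} of $\nu$\\
$\K$ & field of Hahn series in $t$ with complex coefficients and real exponents, with valuation $\val$
\end{tabular}
\bigskip

The function $\nu$ is a \emph{valuated matroid} of rank $s$ if $\nu \not\equiv \infty$ and $y^I \perp z^K$ for all $I$ and $K$. The sets with $\nu(J)<\infty$ are then the bases of the \emph{underlying matroid}. Words such as independent, spanning and closure refer to this matroid. We regard a matroid as a valuated matroid with value $0$ on its bases. We need the following standard facts.

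\begin{enumerate}[label=(F\arabic*)]
\item We have $\mu \preceq \nu$ if and only if every cocircuit vector of $\mu$ is orthogonal to every circuit vector of $\nu$ \cite{Haq,BEZ}. In this case, independent sets of $\mu$ are independent in $\nu$, and spanning sets of $\nu$ span $\mu$. If the ranks are equal, then $\Trop(\mu) = \Trop(\nu)$.
\item Let $x_e$, $e \in E$, be linear forms which span the dual of a finite-dimensional $\K$-vector space $V$. The valuations of their maximal minors form a valuated matroid. For $v \in V$, the vector $(\val x_e(v))_e$ lies in its tropical linear space, and every cocircuit vector is of this form. Up to adding constants, the non-trivial circuit vectors are the valuations of the linear relations of minimal support. Restricting the forms to a subspace of $V$ gives a quotient.
\item Minors of valuated matroids are valuated matroids. The relation $\mu \preceq \nu$ is preserved by restriction to a spanning set of $\nu$, by contraction of an independent set of $\mu$, by direct sums, and by \emph{translation}, that is, by adding the same linear function to $\mu$ and $\nu$. It is reversed by duality.
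\end{enumerate}

We will often use that if $y \perp z$ and $y_e+z_e = \infty$ for all $e \neq a,b$, then $y_a+z_a = y_b+z_b$.

\subsection{Generic chains and hyperplane sections}

Let $Q \preceq M$ be matroids. Their generic chain consists of the matroids $M_i$ with rank functions $\min\{\rk_Q + i, \rk_M\}$. The bases of $M_i$ are the sets of size $\rk(Q)+i$ which are independent in $M$ and span $Q$. If $Q$ is loopless of rank one, the $M_i$ are the \emph{truncations} of $M$. Their fans are the iterated sections of the fan of $M$ by the standard tropical hyperplane, see \cite[Section 2.2]{Rau} and \cite{HK}.

Truncations also exist for a valuated matroid $\nu$ of rank $s$. For any $S \subset E$ we set
\[
  \hat\nu(S) = \min\{\nu(J) : S \subset J,\ |J|=s\},
\]
where the empty minimum is $\infty$. This function is increasing in $S$. Its restriction $\hat\nu_d$ to sets of size $d \leq s$ is a valuated matroid \cite{Mur}. A cocircuit vector of $\hat\nu_d$ is a coordinatewise minimum of cocircuit vectors of $\hat\nu_{d+1}$, and such minima preserve orthogonality. Hence
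\begin{equation}\label{eq:trunc}
  \hat\nu_d \preceq \hat\nu_{d'} \qquad \text{for } d \leq d' \leq s.
\end{equation}

\section{The case of fans}

This section contains the proofs of Theorem~\ref{thm:fan} and Theorem~\ref{thm:main}(a). Let $Q$ be a matroid of rank $r$ and let $\nu$ be a valuated matroid of rank $s$ with $Q \preceq \nu$. For $r \leq d \leq s$ and $|S|=d$, we define
\[
  \lambda_d(S) = \begin{cases} \hat\nu(S) & \text{if $S$ spans $Q$,}\\ \infty & \text{otherwise.}\end{cases}
\]
If $\nu$ is a matroid, this is the generic chain.

\begin{proposition}\label{prop:chain}
The functions $\lambda_d$ are valuated matroids with $\lambda_r \preceq \dots \preceq \lambda_s$. Moreover, $\lambda_s = \nu$, and $\lambda_r$ equals $Q$ up to a constant.
\end{proposition}

The two statements from the introduction follow at once. After a translation, and after dualizing if necessary, the pair in Theorem~\ref{thm:fan} has the form $Q \preceq \nu$. Moreover, every valuated matroid of rank at most one is a translate of a matroid, up to a constant.

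For a hyperplane $H$ of $Q$, let $\eta^H$ be the vector which is $\infty$ on $H$ and $0$ elsewhere. These are the non-trivial cocircuit vectors of $Q$.

\begin{lemma}\label{lem:free}
If $e \notin \cl_Q(S)$, then $\hat\nu(S+e) = \hat\nu(S)$.
\end{lemma}

\begin{proof}
We may assume that $\hat\nu(S) = \nu(J) < \infty$ with $S \subset J$ and $e \notin J$. Choose a hyperplane $H \supset S$ of $Q$ with $e \notin H$. Since $\eta^H \perp z^{J+e}$, there is $i \in J \setminus H$ with $\nu(J+e-i) \leq \nu(J)$. The set $J+e-i$ contains $S+e$.
\end{proof}

\begin{lemma}\label{lem:containsQ}
Every $\eta^H$ is orthogonal to every circuit vector of $\lambda_d$.
\end{lemma}

\begin{proof}
Let $|K| = d+1$. We must show that the minimum of $\hat\nu(K-j)$, over all $j \in K \setminus H$ such that $K-j$ spans $Q$, is attained twice. Suppose that it is finite and attained at $j$.

Assume first that $\hat\nu(K) = \hat\nu(K-j)$. The element $j$ lies in a circuit of $Q$ contained in $K$. This circuit contains a second element $j' \notin H$. Then $K-j'$ spans $Q$ and $\hat\nu(K-j') \leq \hat\nu(K)$, so $j'$ also attains the minimum.

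Now assume that $\hat\nu(K) > \hat\nu(K-j) = \nu(J)$ with $K-j \subset J$. Then $j \notin J$. Since $\eta^H \perp z^{J+j}$, there is $i \in J\setminus H$ with $\nu(J+j-i) \leq \nu(J) < \hat\nu(K)$. It follows that $i \in K$ and $\hat\nu(K-i) \leq \hat\nu(K-j) < \hat\nu(K)$. By Lemma~\ref{lem:free}, we have $i \in \cl_Q(K-i)$. Hence $K-i$ spans $Q$, and $i$ also attains the minimum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Every basis of $\nu$ spans $Q$. Therefore $\lambda_s = \nu$, and no $\lambda_d$ is identically $\infty$. By Lemma~\ref{lem:free}, $\lambda_r$ has the value $\hat\nu(\emptyset)$ on all bases of $Q$. It remains to show that for $d \leq d'$, each cocircuit vector $y = y^I$ of $\lambda_d$ is orthogonal to each circuit vector $z = z^K$ of $\lambda_{d'}$. We may assume that $K$ spans $Q$ and $\rk_Q(I) \geq r-1$, since otherwise one of the two vectors is identically $\infty$.

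If $\rk_Q(I) = r-1$, then $y = \hat\nu(I) + \eta^H$ with $H = \cl_Q(I)$ by Lemma~\ref{lem:free}. So Lemma~\ref{lem:containsQ} applies.

If $I$ spans $Q$, then $y$ is a cocircuit vector of $\hat\nu_d$. Let $K_0$ be obtained from $K$ by removing the coloops of $Q|K$. Choose a minimal set $I_0 \subset I$ such that $K' = K_0 \cup I_0$ spans $Q$. Then $|K'| = |K|$. For $j \in K_0$ we have $\cl_Q(K_0-j) = \cl_Q(K_0)$, so Lemma~\ref{lem:free} gives
\[
  \hat\nu(K-j) = \hat\nu(K_0-j) = \hat\nu(K'-j).
\]
Thus, outside $I_0$, the vector $z$ agrees with the circuit vector of $\hat\nu_{d'}$ for the set $K'$. On $I_0$ we have $y = \infty$. Hence $y \perp z$ follows from \eqref{eq:trunc}.
\end{proof}

\section{The construction}

In this section, we build the pairs $\mu \preceq \nu$ for Theorem~\ref{thm:main}(b) with $r=2$.

\subsection{Cutting down a free subset}

We first explain how to pass to a hyperplane section on a part of the ground set only. The operation is a valuated relative of undoing a circuit-hyperplane relaxation, cf.\ also \cite{FNV}.

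\begin{definition}
Let $\nu$ be a valuated matroid of rank $s$. A spanning set $X \subsetneq E$ is \emph{free} if for each $S \subset X$ of size $s-1$, the value
\[
  \tau(S) := \nu(S+e)
\]
is the same for all $e \notin X$, and is finite whenever $S$ is independent.
\end{definition}

\begin{lemma}\label{lem:cut}
Let $X$ be free and $0 \leq h \leq \infty$. Set $\nu'(J) = \nu(J)+h$ if $J \subset X$, and $\nu'(J) = \nu(J)$ otherwise.
\begin{enumerate}
\item If $y \in \Trop(\nu)$ and $y|_X \in \Trop(\tau)$, then $y \in \Trop(\nu')$.
\item The function $\nu'$ is a valuated matroid.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation.
\begin{enumerate}
\item[$(*)$] Split a finite list of elements of $\T$ into two parts. If the minimum of the whole list and the minimum of the first part are both attained twice, then the minimum of the whole list is still attained twice after adding $h$ to the second part.
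\end{enumerate}
Indeed, either the first part contains the overall minimum, or the minimum of each part is attained twice.

The circuit vectors $z^K$ of $\nu'$ come in three types.
\begin{enumerate}[label=(\roman*)]
\item If $|K \setminus X| \geq 2$, the vector is the same as for $\nu$.
\item If $K \subset X$, all entries are raised by $h$.
\item If $K = J+e$ with $J \subset X$ and $e \notin X$, only the entry at $e$ is raised by $h$. The entries on $X$ form the circuit vector of $\tau$ for $J$.
\end{enumerate}
Part (a) follows, using $(*)$ for type (iii).

For (b), note that $\nu' \not\equiv \infty$ since $\tau \not\equiv \infty$. Let $y = y^I$ be a cocircuit vector of $\nu'$. If $I$ contains an element $e \notin X$, then $y$ is a cocircuit vector of $\nu$ with $y_e = \infty$. Its orthogonality to the circuit vectors $z^{J+e}$ of $\nu$, for $J \subset X$, says that $y|_X \in \Trop(\tau)$. So (a) applies.

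Now let $I \subset X$. Then $y$ is constant outside $X$, and its entries on $X$ are raised by $h$. For $z$ of type (ii) or (iii), all sums $y_j+z_j$ are raised by the same amount, so $y \perp z$. For $z = z^K$ of type (i), it suffices by $(*)$ to show that the minimum of $z$ on $E \setminus X$ is attained twice. Since $|K \cap X| \leq s-1$ and $X$ spans, $K \cap X$ lies in the closure of an independent set $S \subset X$ of size $s-1$. The cocircuit vector $y^S$ of $\nu$ is $\infty$ on $K \cap X$, and it is finite and constant on $E \setminus X$. Hence the claim is just $y^S \perp z$.
\end{proof}

\subsection{A line with several centres}\label{sec:pair}

Fix $k \geq 2$ and $m \geq 1$, and set $s = k+2$ and $[k] = \{1, \dots, k\}$. Fix vectors $c^1, \dots, c^m \in \R^k$ and set $c^0 = 0$. Choose a real number $N$ with $N > |c^\alpha_l - c^\beta_l|$ for all $\alpha, \beta, l$. Choose complex numbers $\zeta_l$ such that $1, \zeta_1, \dots, \zeta_k$ are linearly independent over $\Q$.

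Let $V = \K^s$ with coordinates $f, g, p_1, \dots, p_k$, and let $V_0 = \{p_1 = \dots = p_k = 0\}$. For $\alpha = 0, \dots, m$ we set
\[
  p^\alpha_l = t^{c^\alpha_l} p_l, \qquad u^\alpha = \sum_l \zeta_l\, p^\alpha_l, \qquad a^\alpha = f + \alpha g, \qquad b^\alpha = t^N g + u^\alpha .
\]
The forms $a^\alpha, b^\alpha, p^\alpha_1, \dots, p^\alpha_k$ are a basis of $V^*$, which we call the \emph{$\alpha$-coordinates}.

Our ground set is $E = \{0, \dots, m\} \times [k] \times [k]$. The elements $(\alpha,i,l)$ with fixed $\alpha$ form the \emph{block} $X^\alpha$. Those with fixed $\alpha$ and $i$ form the \emph{class} $C_{\alpha,i}$. We attach to them the linear forms
\[
  x_{\alpha,i,l} = \begin{cases} a^\alpha + i\, b^\alpha & \text{if } l = i,\\ a^\alpha + i\, b^\alpha + p^\alpha_l & \text{if } l \neq i.\end{cases}
\]
Here $i$ is the integer index. The forms of each block span $V^*$ and have rational $\alpha$-coordinates. They define a matroid $M$ of rank $s$, the same one for each block.

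In order to obtain uniform matroids as well, we allow a perturbation depending on $0 < h \leq \infty$. Set $x^\infty_e = x_e$. For finite $h$ and $e \in X^\alpha$, set $x^h_e = x_e + t^h g_e$, where $g_e$ is a rational linear combination of the $\alpha$-coordinates. We choose the $g_e$ generically, such that all maximal minors of the $x^h_e$ on $V$ and on $V_0$ are non-zero. Let $\rho_h$ and $\mu_h$ be the valuated matroids defined by the forms $x^h_e$ on $V$ and on $V_0$, respectively.

\begin{lemma}\label{lem:blocks}
Each block $X^\alpha$ is free for $\rho_h$. Up to a constant, the associated function $\tau^\alpha$ is the valuated matroid defined by the forms $x^h_j$, $j \in X^\alpha$, on the hyperplane $\{u^\alpha = 0\}$. For $h = \infty$, it is the truncation of $M$ to rank $s-1$, again up to a constant.
\end{lemma}

\begin{proof}
We compute in $\alpha$-coordinates. The block spans, since it does so modulo terms of positive valuation. Let $S \subset X^\alpha$ be independent of size $s-1$. We can write
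\[
  x_S := \bigwedge_{j \in S} x^h_j = t^{v(S)} (\omega + \text{terms of positive valuation})
\]
with a rational $(s-1)$-vector $\omega \neq 0$. If $h = \infty$, then $v(S) = 0$. We have $\omega \wedge x_j = 0$ for all $j \in S$. Since $|S| = k+1$, the set $S$ meets two classes. Two forms $x_j$ from different classes, together with $p^\alpha_1, \dots, p^\alpha_k$, are a basis. So the rational numbers $\omega \wedge p^\alpha_l$ are not all zero. By the choice of the $\zeta_l$, it follows that
\[
  \omega \wedge u^\alpha \neq 0 \qquad\text{and}\qquad \omega \wedge (b^\alpha - u^\alpha) \neq 0 .
\]
Now let $e \in X^\beta$ with $\beta \neq \alpha$. We have $a^\beta = a^\alpha + (\beta-\alpha) g$ and $t^N g = b^\alpha - u^\alpha$. By the choice of $N$, this gives
\[
  t^N x^h_e = (\beta-\alpha)(b^\alpha - u^\alpha) + \text{terms of positive valuation}.
\]
Hence $\val(x_S \wedge x^h_e) = v(S) - N$ and $\val(x_S \wedge u^\alpha) = v(S)$. For dependent $S$, both products vanish. All claims follow.
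\end{proof}

Let $\nu_h$ be obtained from $\rho_h$ by adding $h$ to the value of every $s$-set which is contained in one of the blocks $X^1, \dots, X^m$. The block $X^0$ is left untouched.

\begin{proposition}\label{prop:pair}
The function $\nu_h$ is a valuated matroid of rank $s$, and $\mu_h \preceq \nu_h$. For each $d$ with $2 \leq d \leq s-m$, there is a valuated matroid $\lambda$ of rank $d$ with $\mu_h \preceq \lambda \preceq \nu_h$.
\end{proposition}

\begin{proof}
Raising the values on one block changes neither the values on another block $X^\beta$ nor the function $\tau^\beta$. So we can apply Lemma~\ref{lem:cut} to the blocks one after the other, and $\nu_h$ is a valuated matroid. Let $W = \{u^1 = \dots = u^m = 0\}$. By Lemma~\ref{lem:blocks}, (F2) and Lemma~\ref{lem:cut}(a), we have $(\val x^h_e(v))_e \in \Trop(\nu_h)$ for all $v \in W$. Hence every subspace of $W$ defines a quotient of $\nu_h$. Since $V_0 \subset W$ and $\dim W \geq s-m$, both claims follow.
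\end{proof}

From now on we write $\mu = \mu_\infty$ and $\nu = \nu_\infty$. On $V_0$ we have $x_{\alpha,i,l} = f + (\alpha + i t^N) g$. Therefore
\begin{equation}\label{eq:mu}
  \mu(e,e') = \begin{cases} \infty & \text{if $e,e'$ lie in the same class,}\\ N & \text{if they lie in different classes of the same block,}\\ 0 & \text{if they lie in different blocks.}\end{cases}
\end{equation}
Of $\nu$, we only need some circuit vectors. We list their finite entries, up to adding a constant.

\begin{lemma}\label{lem:circuits}
The following are circuit vectors of $\nu$.
\begin{enumerate}
\item For $\alpha \neq \beta$ and $l \neq i,i'$, the vector with entries $-c^\alpha_l$ at $(\alpha,i,i)$ and $(\alpha,i,l)$, and entries $-c^\beta_l$ at $(\beta,i',i')$ and $(\beta,i',l)$.
\item In any block, the vector which is $0$ on a circuit of $M$ of size at most $s$.
\item In a block $X^\alpha$ with $\alpha \geq 1$, the vector which is $0$ on a basis of $M$.
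\end{enumerate}
\end{lemma}

\begin{proof}
The vector in (a) is a circuit vector $z^K$ of $\rho_\infty$, because of the minimal relation
\[
  t^{-c^\alpha_l}(x_{\alpha,i,l} - x_{\alpha,i,i}) = p_l = t^{-c^\beta_l}(x_{\beta,i',l} - x_{\beta,i',i'}).
\]
The set $K$ has at least two elements outside each block, so $z^K$ is the same for $\nu$.

For (b), extend the circuit to a set $J$ of size $s$ and rank $s-1$ in the block. For (c), let $J$ be the basis. In both cases $\nu(J) = \infty$. By Lemma~\ref{lem:blocks}, the required vector is $z^{J+e}$ for any $e$ outside the block.
\end{proof}

\section{The obstruction}

In this section we complete the proof of Theorem~\ref{thm:main}. We keep the notation of Section~\ref{sec:pair}.

\subsection{Reduction to a tropical linear system}

The vectors $c^\alpha$ define the tropical hyperplanes $\{y \in \T^k : y \perp c^\alpha\}$. The key statement is that any space between $\mu$ and $\nu$ produces a tropical linear space inside all of them.

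\begin{proposition}\label{prop:key}
Let $1 \leq j \leq k-1$ and let $\lambda$ be a valuated matroid of rank $j+2$ with $\mu \preceq \lambda \preceq \nu$. Then there is a valuated matroid $w$ of rank $j$ on $[k]$ such that every cocircuit vector of $w$ is orthogonal to $c^1, \dots, c^m$.
\end{proposition}

We postpone the proof and first draw the consequences. They are a little more precise than what was announced.

\begin{theorem}\label{thm:ranks}
Let $1 \leq m \leq k$. For $1 \leq \alpha \leq m$, set $c^\alpha_\alpha = 0$ and $c^\alpha_l = 1$ for $l \neq \alpha$. Let $h$ be $\infty$ or a sufficiently large real number. Then the ranks of the valuated matroids $\lambda$ with $\mu_h \preceq \lambda \preceq \nu_h$ are exactly $2, \dots, s-m$ and $s$.
\end{theorem}

\begin{proof}
These ranks occur by Proposition~\ref{prop:pair}. Suppose that $\lambda$ has rank $j+2$ with $k-m < j < k$.

First let $h = \infty$ and take $w$ from Proposition~\ref{prop:key}. The set $\{m+1, \dots, k\}$ has fewer than $j$ elements, so it lies in a hyperplane of $w$. Hence $w$ has a cocircuit vector $y \not\equiv \infty$ which is $\infty$ on this set. The minimum of $y$ is attained at some index $\alpha \leq m$. Then $\min_l (c^\alpha_l + y_l)$ is attained only at $l = \alpha$, a contradiction.

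Now suppose that such a $\lambda = \lambda_h$ exists for arbitrarily large finite $h$. As $h \to \infty$, the functions $\mu_h$ and $\nu_h$ are uniformly bounded below and converge pointwise in $\T$ to $\mu$ and $\nu$. Normalize $\min \lambda_h = 0$. Since $[0,\infty]$ is compact, a subsequence of the $\lambda_h$ converges to a function with minimum $0$. Orthogonality is a closed condition. So the limit is a valuated matroid of rank $j+2$ between $\mu$ and $\nu$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Set $k = m = s-r$. By Theorem~\ref{thm:ranks} and (F1), nothing lies strictly between $\mu_h$ and $\nu_h$ for $h$ large or infinite. For finite $h$, both underlying matroids are uniform. This settles the case $r=2$.

For $r > 2$, add the same set $G$ of $r-2$ coloops to $\mu$ and $\nu$. Contracting $G$ turns a valuated matroid of intermediate rank for the new pair into one for the old pair, by (F3). So there is none. The example on eight elements is given in Section~\ref{sec:eight}.
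\end{proof}

\subsection{Transport between the blocks}

It remains to prove Proposition~\ref{prop:key}. Fix $\lambda$ as in the statement, and let $P \subset [k]$ be a set of size $j$. We write $c^\alpha(P) = \sum_{l \in P} c^\alpha_l$. For a class $C = C_{\alpha,i}$ with $i \notin P$, we set
\[
  o_C = (\alpha,i,i), \qquad C_P = \{o_C\} \cup \{(\alpha,i,l) : l \in P\}.
\]
Since $j<k$, every block contains such a class.

\begin{lemma}\label{lem:transport}
There is an element $w(P) \in \T$ such that for every class $C = C_{\alpha,i}$ with $i \notin P$ and every $e \notin C$, we have
\[
  \lambda(C_P + e) = \mu(o_C,e) + c^\alpha(P) + w(P).
\]
\end{lemma}

\begin{proof}
The cocircuit vector $\mu(o_C, \cdot)$ of $\mu$ is $\infty$ exactly on $C$. For distinct $e,e' \notin C$, it is orthogonal to the circuit vector of $\lambda$ for $C_P+e+e'$. This means that
\[
  \mu(o_C,e) + \lambda(C_P+e') = \mu(o_C,e') + \lambda(C_P+e).
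\]
So the formula holds with a value $w_C(P)$ which might depend on $C$.

Let $C' = C_{\beta,i'}$ with $\beta \neq \alpha$ and $i' \notin P$. Fix $l \in P$. Let $I$ consist of $o_C$, $o_{C'}$ and, for each $l' \in P-l$, one of the two elements $(\alpha,i,l')$ and $(\beta,i',l')$. The cocircuit vector $y^I$ of $\lambda$ is orthogonal to the vector from Lemma~\ref{lem:circuits}(a). Hence
\[
  \lambda\big(I + (\alpha,i,l)\big) - c^\alpha_l = \lambda\big(I + (\beta,i',l)\big) - c^\beta_l .
\]
Using this for one $l \in P$ after the other, we get
\[
  \lambda(C_P + o_{C'}) - c^\alpha(P) = \lambda(C'_P + o_C) - c^\beta(P).
\]
That is, $w_C(P) = w_{C'}(P)$. Two classes in the same block can be compared through a class in another block.
\end{proof}

In the block $X^\alpha$, we now fix the elements
\[
  o_1 = (\alpha,1,1), \quad o_2 = (\alpha,2,2), \quad e_1 = (\alpha,2,1), \quad e_l = (\alpha,1,l) \text{ for } l \geq 2 .
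\]
For any $P \subset [k]$, the set $B^\alpha_P = \{o_1,o_2\} \cup \{e_l : l \in P\}$ is independent in $M$. Its forms span the same space as $a^\alpha$, $b^\alpha$ and the $p_l$ with $l \in P$. In particular, $B^\alpha_{[k]}$ is a basis of $M$.

\begin{lemma}\label{lem:frame}
For $|P| = j$ and all $\alpha$, we have $\lambda(B^\alpha_P) = N + c^\alpha(P) + w(P)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the flat of $M$ spanned by $B^\alpha_P$. We claim that $\lambda$ is constant on the bases of $\Phi$. It is enough to compare two bases $B$ and $B-e+e'$. The unique circuit in $B+e'$ contains $e$ and $e'$, and has at most $j+3 \leq s$ elements. By Lemma~\ref{lem:circuits}(b), the vector which is $0$ on this circuit is orthogonal to the cocircuit vector $y^{B-e}$ of $\lambda$. Hence $\lambda(B) = \lambda(B-e+e')$.

Choose $C = C_{\alpha,i}$ with $i \notin P$, and another class $C'$ in $X^\alpha$. Then $C_P + o_{C'}$ is a basis of $\Phi$. The formula follows from Lemma~\ref{lem:transport} and \eqref{eq:mu}.
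\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Consider first the untouched block $X^0$. The set $B^0_{[k]}$ is a basis of $\nu$, so it spans $\lambda$. The set $\{o_1,o_2\}$ is a basis of $\mu$, so it is independent in $\lambda$. By Lemma~\ref{lem:frame}, the function $w+N$ is the minor of $\lambda$ obtained by restricting to $B^0_{[k]}$ and contracting $\{o_1,o_2\}$. Hence $w$ is a valuated matroid of rank $j$ on $[k]$.

Now let $\alpha \geq 1$ and $|P| = j-1$. By Lemma~\ref{lem:circuits}(c), the cocircuit vector of $\lambda$ for $B^\alpha_P$ is orthogonal to the vector which is $0$ on $B^\alpha_{[k]}$. Using Lemma~\ref{lem:frame}, this says that
\[
  \min_{l \notin P} \lambda(B^\alpha_{P+l}) = N + c^\alpha(P) + \min_{l \notin P} \big(c^\alpha_l + w(P+l)\big)
\]
is attained twice. In other words, the cocircuit vector of $w$ for $P$ is orthogonal to $c^\alpha$.
\end{proof}

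\subsection{An example on eight elements}\label{sec:eight}

For $k=2$, the block $X^0$ can be dropped. Take $m=2$, $c^1 = (0,1)$, $c^2 = (1,0)$ and $N=2$. We restrict $\mu$ and $\nu$ to the union of the four classes
\[
  A = C_{1,1}, \qquad B = C_{1,2}, \qquad C = C_{2,1}, \qquad D = C_{2,2},
\]
each of which has two elements. The set $B \cup C$ is a basis of $\nu$, so we still have $\mu \preceq \nu$ by (F3). Let $a,b,c,d$ denote arbitrary elements of $A,B,C,D$. By \eqref{eq:mu}, $\mu$ is $\infty$ on each class, $\mu(a,b) = \mu(c,d) = 2$, and all other values are $0$. Evaluating the determinants gives the following values for $\nu$.

\begin{center}
\begin{tabular}{ll}
\hline
$J$ & $\nu(J)$\\ \hline
$B \cup C$, \quad $B+c+d$, \quad $C+a+b$, \quad $\{a,b,c,d\}$ & $0$\\
three elements of one block and one of the other & $1$\\
$A \cup D$, \quad $A+c+d$, \quad $D+a+b$ & $2$\\
$A \cup B$, \quad $C \cup D$, \quad $A \cup C$, \quad $B \cup D$ & $\infty$\\ \hline
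\end{tabular}
\end{center}

Suppose that $\lambda$ has rank $3$ and $\mu \preceq \lambda \preceq \nu$. As in the first step of Lemma~\ref{lem:transport}, for each class $Z$ there is $w_Z \in \T$ such that $\lambda(Z+e) = \mu(o_Z,e) + w_Z$ for all $e \notin Z$. The four sets $Z \cup Z'$ in the last row of the table are circuits of $\nu$. Their circuit vectors are constant on $A \cup B$ and on $C \cup D$. On $A \cup C$ the entries are $0$ on $A$ and $1$ on $C$. On $B \cup D$ they are $0$ on $D$ and $1$ on $B$. Pairing each of these vectors with the cocircuit vector of $\lambda$ for $\{o_Z,o_{Z'}\}$ gives
\[
  w_A = w_C + 1, \qquad w_C = w_D, \qquad w_D = w_B + 1, \qquad w_B = w_A .
\]
Thus $w_A = w_A+2$, and all four values are $\infty$. But $B \cup C$ is a basis of $\nu$, so it contains a basis of $\lambda$, which has the form $B+c$ or $C+b$. This contradiction finishes the proof of Theorem~\ref{thm:main}.

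\begin{remark}
At each point of $\Trop(\mu)$, the two star fans are nested matroid fans and hence have a generic chain. So the obstruction is global: in the example, it is the total shift $2$ picked up along the cycle $A,C,D,B$. We have not determined whether eight is the smallest size of a ground set on which factorization fails.
\end{remark}

\end{document}
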